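\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\ce}{\mathsf{cexp}}
\newcommand{\per}{\mathsf{per}}
\renewcommand{\exp}{\mathsf{exp}}
\newcommand{\hatr}{\hat{\mathbb{R}}}
\newcommand{\cd}[1]{\mathsf{#1}}
\newcommand{\tm}{\mathbf{t}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Lengths of Power-free Uniform Binary Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs $(k,\alpha)$ for which a $k$-uniform $\alpha$-free binary morphism exists, and all pairs for which it can be chosen complementary.
Shallit, Shur, and Zorcic showed that complementary morphisms of all lengths exist for $\alpha\ge3^+$.
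We lower this bound to the optimal value $(7/3)^+$ for every $k\ge26$, and we find the exact threshold for each smaller $k$.
This solves their problem on the phase transitions between $7/3$ and $3$ and proves their conjecture about the exponent $8/3$.
For the lengths $10$, $20$, $22$, and $25$, the threshold is attained only by morphisms whose two images share a first or a last letter.
All proofs can be checked by hand.
\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

All words are over $\{0,1\}$ and are finite unless we say otherwise.
Positions are numbered from $0$, the empty word is $\varepsilon$, and $\overline{w}$ is obtained from $w$ by exchanging $0$ and $1$.
A nonempty word $w$ has a least period $\per(w)$ and an \emph{exponent} $\exp(w)=|w|/\per(w)$.
Its \emph{critical exponent} $\ce(w)$ is the largest exponent of a nonempty factor of $w$.

As in \cite{SSZ}, the ordered set $\hatr$ contains each real number $\gamma$ together with an immediate successor $\gamma^+$.
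For $\alpha\in\hatr$ with $\alpha>1$, a word is \emph{$\alpha$-free} if all its nonempty factors have exponent less than $\alpha$.
Thus exponent $\gamma$ is allowed in a $\gamma^+$-free word, but not in a $\gamma$-free word.
We also say \emph{overlap-free} for $2^+$-free and \emph{cubefree} for $3$-free.

\subsection{Power-free morphisms}

A morphism $h\colon\{0,1\}^*\to\{0,1\}^*$ is \emph{$\alpha$-free} if it sends $\alpha$-free words to $\alpha$-free words.
It is \emph{$k$-uniform}, or has \emph{length} $k$, if $|h(0)|=|h(1)|=k$.
It is \emph{complementary} if $h(1)=\overline{h(0)}$.
The basic example is $\mu\colon0\mapsto01,\ 1\mapsto10$, whose fixed point $\tm=0110100110010110\cdots$ is the overlap-free Thue--Morse word \cite{Thue}.

\begin{theorem}[\cite{Thue,Shur00,KS}]\label{t:mu}
The morphism $\mu$ is $\alpha$-free for every $\alpha\ge2^+$.
\end{theorem}

Up to exponent $7/3$ there are essentially no other examples.

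\begin{theorem}[Rampersad \cite{Ram}]\label{t:ram}
If $h$ is a non-erasing binary morphism and $h(01101001)$ is $(7/3)$-free, then $h$ is a power of $\mu$, possibly followed by the exchange of $0$ and $1$.
\end{theorem}

The same paper shows that $7/3$ cannot be increased, by giving a $(7/3)^+$-free complementary morphism of length $19$.
At exponent $3$ all lengths occur.

\begin{theorem}[Currie and Rampersad \cite{CR}]\label{t:cr}
Cubefree binary morphisms that are $k$-uniform exist for all $k\ge1$.
\end{theorem}

Shallit, Shur, and Zorcic then asked for the possible lengths at an arbitrary exponent, and obtained the following results \cite[Theorems 7--9]{SSZ}.

\begin{theorem}[\cite{SSZ}]\label{t:ssz}
Let $k\ge1$.
\begin{enumerate}
\item If $\alpha\ge3^+$, then some complementary morphism of length $k$ is $\alpha$-free.
\item If $k\notin\{3,6\}$, then some complementary morphism of length $k$ is cubefree, and is also $\alpha$-free for some $\alpha<3$ depending on $k$.
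\end{enumerate}
\end{theorem}

For odd $k$, their proof of (b) gives $\alpha=(3-1/k)^+$, which tends to $3$.
They left open the description of the admissible lengths for $(7/3)^+\le\alpha<3$.
They conjectured that the set of these lengths is constant for $(8/3)^+\le\alpha<3$ and changes at $8/3$.
We know of no later progress on either question.

\subsection{Questions and Results}

We answer three questions.
\begin{itemize}
\item Is there a single $\alpha<3$ that admits almost all lengths, and what is the least one?
\item For a given $k$, which exponents $\alpha$ admit a $k$-uniform $\alpha$-free binary morphism?
\item When can this morphism be chosen complementary?
\end{itemize}
The identity morphism settles the case $k=1$. Our main theorem covers the rest.

\begin{theorem}\label{t:main}
Let $k\ge2$, and let $\alpha\in\hatr$ with $\alpha>1$.
A $k$-uniform $\alpha$-free binary morphism exists if and only if $\alpha\ge\tau(k)$, and a complementary one exists if and only if $\alpha\ge\tau_c(k)$, where the thresholds are as follows.
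\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
k&\tau(k)&\tau_c(k)\\\hline
\text{a power of }2&2^+&2^+\\
3,\ 6&3&3^+\\
5&(8/3)^+&(8/3)^+\\
10&8/3&(8/3)^+\\
12&(5/2)^+&(18/7)^+\\
7,\ 9,\ 11,\ 13,\ 14,\ 15,\ 17,\ 18&(5/2)^+&(5/2)^+\\
20,\ 22,\ 25&5/2&(5/2)^+\\
23&(17/7)^+&(17/7)^+\\
\text{every other }k&(7/3)^+&(7/3)^+
\end{array}
\]
\end{theorem}

In particular, the conjecture of \cite{SSZ} is true.

\begin{corollary}
For $(8/3)^+\le\alpha<3$, the lengths of uniform $\alpha$-free binary morphisms are the positive integers other than $3$ and $6$.
For $\alpha=8/3$ the length $5$ is also missing.
\end{corollary}

For the last row of the table we prove more.
The next theorem is an analogue of \cite[Theorem 10]{SSZ} with $7/3$ in place of $3$.

\begin{theorem}\label{t:exact}
If $k\in\{19,21,24\}$ or $k\ge26$, then there is a complementary morphism $h$ of length $k$ such that $\ce(h(w))=\ce(w)$ when $\ce(w)\ge7/3$, and $\ce(h(w))\le7/3$ otherwise.
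\end{theorem}

One point in the literature needs care.
Observation 3 of \cite{SSZ} says that if $h$ is $\alpha$-free and $\alpha$ is not an integer, then $h(0)$ and $h(1)$ differ in their first letters and in their last letters.
As stated, this can fail when $\alpha$ is rational and carries no plus.
For example, we show that
\[
0\mapsto0110010110,\qquad1\mapsto0100110011
\]
is $(8/3)$-free.
Morphisms of this kind account for the entries $8/3$ and $5/2$ in the table.
The proof in \cite{SSZ} that the lengths $3$ and $6$ are impossible for $\alpha<3$ uses that observation, so we prove this fact anew.

Our constructions use two earlier ideas.
The first is to place a short defect between two factors of $\tm$, as in the morphisms of Karhum\"aki and Shallit \cite{KS} and of Rampersad \cite{Ram}.
Our morphism of length $19$ is Rampersad's, and our image of $0$ for length $21$ appears in \cite{KS}.
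The second is to locate a position modulo $k$ by means of short markers, as in \cite[Lemma 16]{SSZ}.
The existence of $(7/3)^+$-free circular words of all large lengths, proved by Aberkane and Currie \cite{AC}, is a closely related result.

Section~\ref{s:tools} introduces an encoding of binary words and a test for morphisms.
Section~\ref{s:exist} contains the constructions.
Section~\ref{s:non} shows that they are optimal and completes the proof of Theorem~\ref{t:main}.
Section~\ref{s:disc} has some closing remarks.

\section{Codes and Rigid Morphisms}\label{s:tools}

\subsection{The code of a word}

Cut a finite or bi-infinite word between every two equal adjacent letters.
The pieces are alternating words, which we call \emph{segments}.
The sequence of their lengths is the \emph{code} of the word; this is a run-length form of the usual encoding by first differences.
For example, $01\,1010\,01\,101\,10\,0101\,10$ has code $\cd{2423242}$.
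The \emph{weight} $\|X\|$ of a finite code $X$ is the sum of its entries.
A finite word is determined by its code and its first letter.
A segment begins with the same letter as the next segment exactly when its length is odd.

In a product $uv$, the last segment of $u$ and the first segment of $v$ may stay \emph{separate}, or they may \emph{merge}, in which case their lengths are added.
They merge exactly when the last letter of $u$ differs from the first letter of $v$.

Let $Q$ be a bi-infinite word of least period $p\ge3$.
Its code is the periodic repetition of a cyclic word of weight $p$ with an even number of even entries.
We call this cyclic word the \emph{cycle} of $Q$.
Suppose that $X$ is nonempty, $aXb$ occurs in the code of a word $W$, and $a'Xb'$ occurs in the code of $Q$, where $a,b,a',b'$ are single entries.
Then $W$ has a factor with period $p$ and length
\begin{equation}\label{e:len}
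\|X\|+\min(a,a')+\min(b,b').
\end{equation}

Conversely, let $U$ be a factor of a bi-infinite word $W$ with $p=\per(U)\ge3$ and $|U|>2p$.
Extend $U$ periodically to a bi-infinite word $Q$.
The \emph{cycle of $U$} is that of $Q$.
Every factor of $Q$ of length at most $|U|-p+1$ occurs in $U$, which gives the following.
\begin{itemize}
\item[(P1)] Each factor of the code of $Q$ of weight at most $|U|-p-1$ occurs in the code of $W$, with its segments and both neighboring letters inside $U$. This applies in particular to each entry of the cycle.
\end{itemize}
Following $W$ and $Q$ in both directions until they differ, we obtain a second property.
\begin{itemize}
\item[(P2)] Either the two codes have arbitrarily long common factors, or $|U|$ is at most \eqref{e:len} for some $X$ that contains every entry of the cycle, with $a\ne a'$ and $b\ne b'$.
\end{itemize}
Finally, shifting an occurrence by $p$ to the left or to the right gives a third property.
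\begin{itemize}
\item[(P3)] If $|U|\ge2p+\ell-1$, then each occurrence in $U$ of a word of length $\ell$ is at distance $p$ from another occurrence of that word in $U$.
\end{itemize}

\subsection{Short periods}

\begin{lemma}\label{l:forb}
Let $W$ be a bi-infinite $\alpha$-free word with $\alpha\le3$.
Its code has entries in $\{\cd2,\cd3,\cd4,\cd5\}$ and avoids $\cd{2222}$ and $\cd{44444}$. Moreover,
\begin{enumerate}
\item if $\alpha\le8/3$, both neighbors of each $\cd3$ equal $\cd2$, and the code avoids $\cd{55}$, $\cd{2424}$, $\cd{4242}$;
\item if $\alpha\le18/7$, it avoids $\cd{3223}$;
\item if $\alpha\le5/2$, it avoids $\cd5$, $\cd{222}$, $\cd{4444}$;
\item if $\alpha\le17/7$, it avoids $\cd{22322}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment of length $1$, or of length at least $6$, gives a cube.
A segment of length $5$ has exponent $5/2$.
For the other claims we use \eqref{e:len}, in which both minima are at least $2$.
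The factors $\cd{222}$ and $\cd{2222}$ give exponents at least $10/4$ and $12/4$, while $\cd{4444}$ and $\cd{44444}$ give $20/8$ and $24/8$.
A $\cd3$ with a neighbor other than $\cd2$ gives $8/3$, the factor $\cd{55}$ gives $14/5$, and $\cd{2424}$ and $\cd{4242}$ give $16/6$.
By (a), $\cd{3223}$ extends to $\cd{232232}$, which gives $18/7$.
By (c), the neighbors of $\cd{22322}$ are at least $3$, which gives $17/7$.
\end{proof}

\begin{lemma}\label{l:short}
Let $W$ be a bi-infinite word whose code has entries in $\{\cd2,\cd3,\cd4,\cd5\}$.
Suppose that both neighbors of each $\cd3$ equal $\cd2$, and that the code avoids
\[
\cd{55},\quad\cd{454},\quad\cd{2222},\quad\cd{2424},\quad\cd{4242},\quad\cd{52425},\quad\cd{4444},\quad\cd{3223}.
\]
Let $U$ be a factor of $W$ with $\per(U)\le8$. Then
\begin{enumerate}
\item $\exp(U)\le5/2$;
\item $\exp(U)\le17/7$ if the code also avoids $\cd5$ and $\cd{222}$;
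\item $\exp(U)\le7/3$ if the code also avoids $\cd5$, $\cd{222}$, and $\cd{22322}$.
\end{enumerate}
The absence of $\cd{3223}$ is needed only when $\per(U)=7$.
\end{lemma}

\begin{proof}
Put $p=\per(U)$ and assume $|U|>2p$.
Then $p\ne1$.
If $p=2$, then $U$ is a segment of length $5$.
For $3\le p\le8$, property (P1) and the parity condition leave the cycles in the table below.
The hypotheses restrict the word $X$ of (P2) as shown, and \eqref{e:len} gives the bounds.
\[
\begin{array}{c|c|l|c|c}
p&\text{cycle}&X\text{ is a factor of}&\text{bound on }|U|&\text{bound in case (c)}\\\hline
3&\cd3&\cd3&7&7\\
4&\cd{22}&\cd{222}&10&8\\
5&\cd5&\cd5&11&\text{impossible}\\
6&\cd{24}&\cd{242}\text{ or }\cd{424}&15&14\\
7&\cd{223}&\cd{22322}&17&15\\
8&\cd{44}&\cd{444}&20&16
\end{array}
\]
Here the neighbors of $X=\cd5$ lie in $\{\cd2,\cd4\}$ and are not both $\cd4$.
Those of $X=\cd{242}$ lie in $\{\cd2,\cd3,\cd5\}$ and are not both $\cd5$.
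The only other cycle is $\cd{35}$, and it is excluded because $X$ would contain $\cd{35}$ or $\cd{53}$.
In case (b), the last column is valid except for $p=7$.
\end{proof}

\subsection{Rigid morphisms}

Let $h$ be $k$-uniform with $h(0)\ne h(1)$. Write
\[
h(0)=x\,g_0\,y,\qquad h(1)=x\,g_1\,y,
\]
where $g_0$ and $g_1$ are nonempty, differ in their first letters, and differ in their last letters.
We call $z=yx$ the \emph{joint} of $h$, and we keep this notation throughout.
A complementary morphism has empty joint.

For a finite or bi-infinite word $w$, we index $h(w)$ so that the block $h(w[s])$ starts at position $sk$.
Let $\beta\ge2^+$.
We call $h$ \emph{$\beta$-rigid} if, for every bi-infinite $w$, each factor $U$ of $h(w)$ with $\exp(U)\ge\beta$ satisfies $k\mid\per(U)$.
The same then holds for finite $w$.

\begin{lemma}\label{l:rigid}
Let $h$ be $\beta$-rigid, and let $\alpha\ge\beta$.
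If $z=\varepsilon$, then $h$ is $\alpha$-free.
If $\alpha=m/n$ with $m,n$ positive integers and $n|z|<k$, then $h$ is also $\alpha$-free.
\end{lemma}

\begin{proof}
Let $w$ be $\alpha$-free, and suppose that a factor $U$ of $h(w)$ has exponent at least $\alpha$.
Then $\per(U)=qk$ for an integer $q$.
Let $I$ be the interval formed by the first $|U|-qk$ positions of $U$, so $|I|\ge k$.
In block $s$, call the first and the last position of $g_{w[s]}$ \emph{special}.
The letter at either one determines $w[s]$.

Let $s_1$ and $s_2$ be the first and the last block having a special position in $I$.
Then $w[s]=w[s+q]$ for $s_1\le s\le s_2$.
So $w$ has a factor of period $q$ and length $L=s_2-s_1+1+q$, and $L/q<\alpha$.
The interval $I$ lies between the positions $s_1k-|y|$ and $(s_2+1)k+|x|-1$, inclusive. Hence
\[
|U|\le Lk+|z|.
\]
If $z=\varepsilon$, then $\exp(U)\le L/q<\alpha$.
In the second case $L\le(mq-1)/n$, so $|U|\le\alpha qk-k/n+|z|<\alpha qk$.
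Both conclusions contradict the choice of $U$.
\end{proof}

\section{Constructions}\label{s:exist}

\subsection{Long morphisms: proof of Theorem~\ref{t:exact}}

Both $\mu^3(0)$ and $\mu^3(1)$ have code $\cd{242}$, and the segments merge in $\mu^3(ab)$ exactly when $a=b$.
As $\tm$ avoids $000$ and $111$, for each nonempty factor $u$ of $\tm$ the code of $\mu^3(u)$ has the form
\begin{equation}\label{e:tm}
\cd2\,F_1\,\cd{22}\,F_2\,\cd{22}\cdots\cd{22}\,F_r\,\cd2,\qquad F_i\in\{\cd4,\cd{444}\}.
\end{equation}
For $j\ge1$, let $A_j$ be the code of the prefix of $\tm$ of length $8j$.
It has the form \eqref{e:tm} and begins with $\cd{242}$.
The code of $\mu^5(a)$ is $\cd{24224442242}$.
Hence, for $n\ge5$, the suffixes of $\mu^n(a)$ of lengths $8$, $10$, $13$, $20$ have codes $\cd{242}$, $\cd{2242}$, $\cd{32242}$, $\cd{2442242}$.

Let $f_k$ be the complementary morphism such that $f_k(0)$ begins with $0$ and has code $ADB$, where $j\ge1$ and $A$, $D$, $B$ are as follows.
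\[
\begin{array}{c|lll}
k&A&D&B\\\hline
8j+11&A_j&\cd3&\cd{242}\\
8j+13&A_j&\cd3&\cd{2242}\\
8j+23&A_j&\cd3&\cd{2442242}\\
8j+25&A_j\cd2&\cd3&\cd{2442242}
\end{array}
\qquad\qquad
\begin{array}{c|lll}
k&A&D&B\\\hline
8j+16&A_j&\cd{323}&\cd{242}\\
8j+18&A_j&\cd{323}&\cd{2242}\\
8j+20&A_j\cd2&\cd{323}&\cd{2242}\\
8j+22&A_j&\cd{32423}&\cd{242}
\end{array}
\]
This defines $f_k$ for $k\in\{19,21,24\}$ and for all $k\ge26$.
We also define $f_{23}$ by $A=A_1\cd2$, $D=\cd3$, $B=\cd{2242}$.

\begin{proposition}\label{p:long}
The morphism $f_{23}$ is $(17/7)^+$-rigid. Every other $f_k$ is $(7/3)^+$-rigid.
\end{proposition}

\begin{proof}
Let $W=f_k(w)$ with $w$ bi-infinite.
The code of $W$ consists of copies of $D$ alternating with \emph{links}.
A link is either $BA$, or $BA$ with its two entries $\cd2$ at the junction merged into a $\cd4$.

For large $n$, the part of $W$ that comes from $B$ and $A_j$ in a link is a suffix of some $\mu^n(a)$ followed by a prefix of some $\mu^n(b)$.
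It is therefore a suffix of $\mu^3(u)$ for a factor $u$ of $\tm$.
So each link has weight at least $16$ and has the form \eqref{e:tm}, with the following changes:
it begins with $\cd{22}$ if $B=\cd{2242}$, it has $F_1=\cd{44}$ if $B=\cd{2442242}$, and it ends with $\cd{22}$ if $A=A_j\cd2$.

It follows that the code of $W$ has entries in $\{\cd2,\cd3,\cd4\}$, that each $\cd3$ lies between two $\cd2$'s, and that the code avoids
\begin{equation}\label{e:avoid}
\cd{222},\quad\cd{424},\quad\cd{4444},\quad\cd{3223},\quad\cd{224422}.
\end{equation}
It also avoids $\cd{22322}$ unless $k=23$.
Lemma~\ref{l:short} thus handles all periods up to $8$.
It remains to take a factor $U$ of $W$ with $p=\per(U)\ge9$ and $|U|>7p/3$, and to show that $k\mid p$.
Note that $|U|\ge2p+4$.

\medskip\noindent\emph{Case 1}: $U$ contains $00100$ or $11011$.
These words mark the segments of length $3$.
By (P3), $U$ contains two occurrences of the same marker at distance $p$.
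If $D=\cd3$, then $k\mid p$.

Otherwise the two segments of length $3$ in $D$ are at distance $d=5$ (with $k\ge24$) or $d=11$ (with $k\ge30$).
Suppose that $k\nmid p$.
Then one occurrence marks the left $\cd3$ of a copy of $D$ and the other marks the right $\cd3$ of a copy of $D$, so $p\equiv\pm d\pmod k$.
The two segments of length $3$ in one copy of $D$ begin with different letters, since an odd number of even entries lies between them.
Hence $p\ne d$, and $p\ge k-d\ge19$.

The prefix and the suffix of $U$ of length $|U|-p$ are the same word, and our two occurrences have the same position in them.
Exactly one of the two marked segments has a segment of length $3$ at distance $d$ to its right.
So the common word extends at most $d$ letters past the marked segment.
The same holds on the left.
Thus $|U|-p\le2d+3\le25<4p/3$, a contradiction.

\medskip\noindent\emph{Case 2}: $U$ contains neither marker.
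We show that this is impossible.
By (P1) and \eqref{e:avoid}, the cycle of $U$ has entries in $\{\cd2,\cd4\}$ and avoids $\cd{222}$ and $\cd{424}$.
So it is a product of copies of $\cd{22}$ and $\cd4$, with an even number of $\cd4$'s.
Hence $4\mid p$ and $p\ge12$.
Now $|U|-p-1\ge16$, so the periodic code also avoids $\cd{4444}$ and $\cd{224422}$.
This excludes $p=12$, where the cycle would be $\cd{2244}$.
It also excludes $p=20$, where the cycle would contain $\cd{4444}$ or $\cd{222}$.
So either $p\ge24$, or $p=16$ and the cycle is $\cd{224224}$.

The word $U$ lies in a factor of $W$ with code $\cd3S\cd3$, where $S$ is a link.
Let $V$ be the part of this factor that comes from $B$ and $A_j$.
When $B=\cd{2242}$, we include the initial segment of length $3$ in $V$.
In all cases $V$ is a suffix of some $\mu^n(a)$ followed by a prefix of some $\mu^n(b)$, so it is overlap-free.
Hence $U$ and $V$ share at most $2p$ positions, and more than $p/3$ letters of $U$ lie outside $V$.

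The $\cd2$'s of the cycle come in pairs.
So $U$ cannot contain a segment of length $2$ together with three letters of each adjacent segment.
Therefore $U$ has at most two letters to the left of $V$, and none if $B=\cd{2242}$.
To the right of $V$ it has at most two letters if $A=A_j$, and at most five if $A=A_j\cd2$.

Thus $p/3<7$, so $p=16$ and at least six letters of $U$ lie outside $V$.
This requires that $A=A_j\cd2$, that $B\ne\cd{2242}$, and that $U$ extends past $V$ on both sides.
By the definition of $f_k$ we then have $B=\cd{2442242}$, so $U$ contains two adjacent segments of length $4$.
But the cycle $\cd{224224}$ does not contain $\cd{44}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Take $h=f_k$.
By Proposition~\ref{p:long} and Lemma~\ref{l:rigid}, $h$ is $\gamma^+$-free for every real $\gamma\ge7/3$.
Thus $\ce(h(w))\le\max(7/3,\ce(w))$.
The inequality $\ce(h(w))\ge\ce(w)$ holds for every uniform morphism.
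\end{proof}

\subsection{Short morphisms}

A \emph{marker} for a $k$-uniform morphism $h$ is a word of length at most $6$ whose occurrences in the words $h(w)$ all start in one residue class modulo $k$.
We call this class its \emph{offset}.

\begin{lemma}\label{l:marker}
Let $U$ be a factor of $h(w)$, where $w$ is bi-infinite, with $p=\per(U)\ge9$ and $\exp(U)\ge5/2$.
If $U$ contains a marker, then $k\mid p$.
The word $U$ does contain a marker if consecutive occurrences of markers in $h(w)$ start at most $18$ positions apart.
\end{lemma}

\begin{proof}
We have $|U|\ge2p+5\ge23$.
The first claim follows from (P3), and the second from $|U|\ge18+5$.
\end{proof}

Markers are easy to read from the code.
The words $00100,11011$ (type $\cd3$) occur exactly at segments of length $3$, and $01010,10101$ (type $\cd5$) at segments of length $5$.
The words $001100,110011$ (type $\cd{22}$) occur exactly at two adjacent segments of length $2$.
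The words $010010,101101$ (type $\cd{44}$) occur exactly at two adjacent segments of length at least $3$.

\begin{proposition}\label{p:comp}
The complementary morphisms in Table~\ref{tab:comp} are $\beta$-rigid for the listed $\beta$.
\end{proposition}

\begin{table}[htb]
\[
\begin{array}{c|l|l|l|c}
k&\text{code of }h(0)&\text{code of }h(w)\text{ is built from}&\text{marker type (offset)}&\beta\\\hline
5&\cd{32}&\cd5,\ \cd{23}&\cd5\ (3),\ \cd3\ (4)&(8/3)^+\\
7&\cd{322}&\cd{25},\ \cd{223}&\cd5\ (5),\ \cd3\ (6)&(5/2)^+\\
9&\cd{3222}&\cd{225},\ \cd{2223}&\cd5\ (7),\ \cd3\ (8)&(5/2)^+\\
11&\cd{3242}&\cd{245},\ \cd{2423}&\cd5\ (9),\ \cd3\ (10)&(5/2)^+\\
12&\cd{32322}&\cd{2325},\ \cd{23223}&\cd{22}\ (7),\ \cd5\ (10)&(18/7)^+\\
13&\cd{32242}&\cd{2245},\ \cd{22423}&\cd5\ (11),\ \cd3\ (12)&(5/2)^+\\
15&\cd{322422}&\cd{22425},\ \cd{224223}&\cd5\ (13),\ \cd3\ (14)&(5/2)^+\\
17&\cd{322442}&\cd{22445},\ \cd{224423}&\cd5\ (15),\ \cd3\ (16)&(5/2)^+\\
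20&\cd{2423252}&\cd{423254},\ \cd{4232522}&\cd3\ (7),\ \cd5\ (13)&(5/2)^+\\
25&\cd{324422422}&\cd{24422425},\ \cd{244224223}&\cd{44}\ (6),\ \cd5\ (23),\ \cd3\ (24)&(5/2)^+
\end{array}
\]
\caption{Short complementary morphisms. The one of length $12$ is, up to reversal, the cubefree morphism of that length in \cite{SSZ}.}\label{tab:comp}
\end{table}

\begin{proof}
The code of $h(w)$ is a product of the two words in the third column, which correspond to a merged and a separate junction.
The offsets are read from these words.
Each junction produces one of the last two markers of its row, except for $k=20$, where both markers occur in every block.
For $k=25$ the first marker occurs in every block.
So consecutive markers start at most $18$ positions apart, and Lemma~\ref{l:marker} handles the periods $p\ge9$.

Now let $p\le8$.
For $k\notin\{5,7,12\}$, every product of the two words satisfies the hypotheses of Lemma~\ref{l:short}(a).
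For $k\in\{7,12\}$ the only hypothesis that can fail is the absence of $\cd{3223}$, so only $p=7$ remains.
If $k=7$, this period is allowed.
If $k=12$, each $\cd{22}$ is the center of a factor $\cd{232232}$ whose neighbors are not $\cd2$.
Then (P2) bounds the length of a repetition of period $7$ by $14+2+2=18$.

For $k=5$ the code avoids $\cd{22}$ and $\cd4$, and each $\cd3$ is preceded by $\cd2$.
Apart from the periods $2$ and $5$, only the cycles $\cd3$ and $\cd{35}$ are possible.
By (P2), they give lengths at most $8$ and $13$, and hence exponents at most $8/3$.
\end{proof}

\begin{proposition}\label{p:spor}
The morphisms of lengths $10$ and $12$ in Table~\ref{tab:spor} are $(5/2)^+$-rigid.
Those of lengths $20$, $22$, and $25$ are $(5/2)$-rigid.
\end{proposition}

\begin{table}[htb]
\[
\begin{array}{c|l|c|l}
k&h(0)\text{ and }h(1)&|z|&\text{marker (offset)}\\\hline
10&01\,10\,0101\,10&2&0101\ (4)\\
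&010\,01\,10\,01\,1&&11011\ (8),\ 1010\ (9)\\\hline
12&01\,1010\,0101\,10&0&110011\ (9),\ 10101\ (10)\\
&101\,10\,01010\,01&&01010\ (5)\\\hline
20&01\,10\,0101\,10\,01\,101\,10\,010&7&11011\ (11),\ 00100\ (16)\\
&01\,1010\,0101\,10\,0101\,1010&&010010\ (3),\ 101101\ (13)\\\hline
22&0101\,1010\,01\,101\,10\,010\,01\,10&8&101101\ (1),\ 001100\ (17)\\
&0101\,10\,010\,01\,101\,10\,01\,1010&&110011\ (13),\ 010010\ (19)\\\hline
25&0101\,1010\,01\,101\,10\,01\,1010\,01\,10&8&101101\ (1),\ 11011\ (9)\\
&0101\,10\,010\,01\,10\,0101\,10\,01\,1010&&00100\ (5),\ 010010\ (22)
\end{array}
\]
\caption{Non-complementary morphisms. Each marker is listed next to the image in which it starts.}\label{tab:spor}
\end{table}

\begin{proof}
For $k=10$, the interiors of $h(0)$ and $h(1)$ contribute $\cd{242}$ and $\cd{222}$ to the code of $h(w)$.
For $k=12$ they contribute $\cd{44}$ and $\cd{25}$.
The pairs $00$, $01$, $10$, $11$ give, in this order,
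\[
\begin{array}{lllll}
k=10:&\cd{242\;2\;242},&\cd{242\;3\;222},&\cd{222\;3\;242},&\cd{222\;4\;222};\\
k=12:&\cd{44\;22\;44},&\cd{44\;5\;25},&\cd{25\;4\;44},&\cd{25\;23\;25}.
\end{array}
\]
In both cases Lemma~\ref{l:short}(a) applies.
For $k=20,22,25$ all junctions are separate.
The code of $h(w)$ is then a product of $\cd{22422323}$ and $\cd{244244}$, of $\cd{44232322}$ and $\cd{42323224}$, or of $\cd{442322422}$ and $\cd{423224224}$, respectively.
In these three cases Lemma~\ref{l:short}(c) applies.
This settles the periods $p\le8$.

The offsets in Table~\ref{tab:spor} are read from the same descriptions; for $k=10$, the words $0101$ and $1010$ are the segments of length $4$.
For $k=10$ one of the two markers listed next to $h(1)$ starts in each copy of $h(1)$, and likewise for $h(0)$ when $k=12$.
All other listed markers start in every copy of their image.
So consecutive markers start at most $18$ positions apart, with one exception: for $k=25$, the markers $11011$ and $00100$ in $h(01)$ are $21$ apart.

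By Lemma~\ref{l:marker}, it remains to consider, for $k=25$, a factor $U$ without markers such that $p=\per(U)\ge9$ and $\exp(U)\ge5/2$.
Here $|U|\le24$, so $p=9$ and the cycle of $U$ has an odd entry.
By (P1), $U$ contains $00100$ or $11011$, a contradiction.
\end{proof}

\section{Non-existence Proofs}\label{s:non}

In this section $h$ is a $k$-uniform $\alpha$-free binary morphism, where $k\ge3$ and $(7/3)^+\le\alpha\le3$.
Since $h(010)$ is not a cube, $h(0)\ne h(1)$.
Fix a bi-infinite word with the same finite factors as $\tm$, and let $W$ be its image under $h$.
Then $W$ is $\alpha$-free and contains $h(abc)$ unless $a=b=c$.
We apply Lemma~\ref{l:forb} to $W$ without further mention.
Reversing both images, or complementing both, preserves $\alpha$-freeness.

\subsection{Morphisms with empty joint}

\begin{proposition}\label{p:empty}
Suppose that $z=\varepsilon$. Then
\begin{enumerate}
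\item $k\notin\{3,6\}$;
\item if $\alpha\le8/3$, then $k\notin\{5,10\}$;
\item if $\alpha\le18/7$ and $h$ is complementary, then $k\ne12$;
\item if $\alpha\le5/2$, then $k\in\{4,8,16,19,21,23,24\}$ or $k\ge26$;
\item if $\alpha\le17/7$, then $k\ne23$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $z=\varepsilon$, whether the junction in $h(ab)$ merges depends only on whether $a=b$, and both outcomes occur.
Looking at $h(0a1)$ and $h(1a0)$, we see that each image occurs in $W$ with a merged junction on the left and a separate one on the right, and also the other way round.
The separate junctions show that the first and last entries of its code are at least $2$.
The merged junctions then show that these entries are at most $3$, and that they equal $2$ if $\alpha\le5/2$.

(a) If $k=3$, both images are alternating, so $h(01)$ is a cube.
If $k=6$, each image has code $\cd{33}$ or $\cd{222}$.
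An image $h(a)$ with code $\cd{33}$ is a square, so $h(aa)$ is a fourth power.
If both codes are $\cd{222}$, a separate junction produces $\cd{2222}$.

From now on $\alpha\le8/3$ and $k\ge5$.
A merged junction produces an entry at least $4$.
So neither the second nor the next-to-last entry of the code of an image is $\cd3$.
If the first entry is $\cd3$, then the second is $\cd2$.
If some image ended with $\cd3$ and some image began with $\cd3$, their junction would give $\cd{33}$ or $\cd6$.
After a reversal, we may therefore assume that both codes end with $\cd2$.

(b) For $k=5$ the code would be $\cd{32}$, whose next-to-last entry is $\cd3$.
For $k=10$, a code beginning with $\cd3$ would be $\cd{3232}$, which is excluded for the same reason.
So both codes are among $\cd{22222}$, $\cd{2422}$, and $\cd{2242}$.
With one merged and one separate junction, in the appropriate order, these produce $\cd{2222}$, $\cd{2424}$, and $\cd{4242}$, respectively.

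(c) The two images have the same code, which is one of
\[
\cd{3252},\quad\cd{2442},\quad\cd{32322},\quad\cd{22242},\quad\cd{22422},\quad\cd{24222},\quad\cd{222222}.
\]
A merged junction produces $\cd{55}$ from the first and $\cd{44444}$ from the second.
A separate junction produces $\cd{3223}$ from the third and $\cd{2222}$ from the others.

(d), (e) Each image has a code $\cd2E\cd2$ with $E$ nonempty, and the code of $W$ contains $\cd{22}E\cd4$ and $\cd4E\cd{22}$.
The first and last entries of $E$ are thus neither $\cd2$ nor $\cd3$, so they equal $\cd4$.
If $E=\cd4$, then $k=8$.
Otherwise, since each merged junction produces $\cd{444}$, the second and the next-to-last entries of $E$ equal $\cd2$.
The code of $W$ avoids $\cd{2424}$ and $\cd{4242}$.
So $E\ne\cd{424}$, and the code of the image is $\cd{242}\,C\,\cd{242}$, where $C$ neither begins nor ends with $\cd4$.

If $C$ is nonempty and has no $\cd3$, then it begins with $\cd{24}$ and ends with $\cd{42}$, because $\cd{222}$ is forbidden.
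Similarly, if $C$ contains a $\cd3$, then the part before its first $\cd3$ is empty, is $\cd2$, or has weight at least $8$; the same holds after its last $\cd3$.
So the possibilities with $\|C\|\le9$ are
\[
\varepsilon,\quad\cd3,\quad\cd{23},\quad\cd{32},\quad\cd{232},\quad\cd{242},\quad\cd{323}.
\]
As $k=16+\|C\|$, this proves (d).
If $k=23$, then $C=\cd{232}$ and the code contains $\cd{22322}$, which proves (e).
\end{proof}

\subsection{Morphisms with nonempty joint}

We first bound the joint.
The next lemma replaces Observation 3 of \cite{SSZ}, which is attributed there to Brandenburg \cite{Bra} and Kobayashi \cite{Kob}.

\begin{lemma}\label{l:joint}
Suppose that $\alpha<3$ and $z\ne\varepsilon$.
\begin{enumerate}
\item The exponent $\alpha$ is a rational number $m/n$, without a plus. If $m/n$ is in lowest terms, then $n|x|<k$ and $n|y|<k$.
\item If $(L,q)\in\{(7,3),(5,2),(8,3),(13,5),(25,9)\}$ and $L/q<\alpha$, then $L+|z|/k<\alpha q$.
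\item We have $|z|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q\ge26$, and let $L$ be the largest integer with $L/q<\alpha$. Then $2q\le L<3q$.
Let $u$ be the prefix of $f_q(000)$ of length $L$, and let $c$ be the last letter of $f_q(1)$.
The word $cu$ is a factor of $f_q(1000)$.
By Proposition~\ref{p:long}, any factor of $cu$ of exponent greater than $7/3$ has least period $q$.
Such a factor does not include the initial letter $c$, which differs from the last letter of $f_q(0)$.
So $cu$ is $\alpha$-free.
Its image contains $y\,h(u)$, which has period $qk$. Hence
\[
\frac{L+|y|/k}{q}<\alpha .
\]
Suppose that $\alpha=\gamma^+$, or that $\alpha=\gamma$ is irrational.
Then $|y|/k$ is at most the fractional part of $\gamma q$ for every $q\ge26$, which forces $y=\varepsilon$.
If $\alpha=m/n$, choose $q$ with $mq\equiv1\pmod n$.
Then $\alpha q-L=1/n$, so $n|y|<k$.
Reversal gives the same conclusions for $x$.

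(b) Each of the words
\[
1\,1001001\,1,\quad0\,01010\,0,\quad1\,10010010\,1,\quad1\,(10100)^2101\,1,\quad0\,(010011001)^20100110\,1
\]
has the form $cud$, where $c,d$ are letters and $u$ has length $L$ and period $q$ for the corresponding pair.
By inspection, its critical exponent is $L/q$.
Its image contains $y\,h(u)\,x$, which has length $Lk+|z|$ and period $qk$.

(c) The word $W$ contains $g_azg_b$ for all letters $a,b$, so it contains both $0z0$ and $1z1$.
If $|z|=1$, one of these is a cube.
\end{proof}

\begin{proposition}\label{p:high}
Suppose that $5/2<\alpha<3$ and $z\ne\varepsilon$.
Then $k\notin\{3,5,6\}$, and if $\alpha<8/3$, then $k\ne10$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:joint}, $\alpha=m/n$ with $n\ge3$, and $n\ge5$ if $\alpha<8/3$.
For $k=3$ we get $x=y=\varepsilon$, a contradiction.
In the other cases $|x|,|y|\le1$.
Hence $|x|=|y|=1$, so $|z|=2$ and $n<k$.

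Let $k\in\{5,6\}$, so that $|z|/k\ge1/3$.
The pairs $(5,2)$, $(8,3)$, $(25,9)$ successively give $\alpha>8/3$, $\alpha>25/9$, and $\alpha>76/27>14/5$.
This is impossible with $\alpha<3$ and $n\le5$.

Let $k=10$.
The pairs $(5,2)$ and $(13,5)$ successively give $\alpha>13/5$ and $\alpha>66/25$.
But $\alpha<8/3$ and $n\le9$ imply $\alpha\le8/3-1/27<66/25$.
\end{proof}

For $\alpha\le5/2$ we need a short list of cyclic codes; compare the work on circular words and minimal powers in \cite{AC,Shur11}.
Call a cyclic word over $\{\cd2,\cd3,\cd4\}$ \emph{admissible} if it has an even number of even entries and its periodic repetition avoids
\[
\cd{33},\quad\cd{34},\quad\cd{43},\quad\cd{222},\quad\cd{3223},\quad\cd{2424},\quad\cd{4242},\quad\cd{4444}.
\]

\begin{lemma}\label{l:cycles}
For the weights shown, the admissible cyclic words are among the following.
\[
\begin{array}{c|l}
9,\ 11,\ 17,\ 18&\text{none}\\
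10&\cd{3232}\\
12&\cd{2244}\\
13&\cd{32242},\ \cd{32422}\\
14&\cd{2444}\\
15&\cd{32442}\\
20&\cd{244244},\ \cd{32322422},\ \cd{32323232}\\
22&\cd{32322442},\ \cd{32324422},\ \cd{32423242}\\
23&\cd{322422422},\ \cd{323232242},\ \cd{323232422}\\
25&\cd{322422442},\ \cd{324224422},\ \cd{322442242},\ \cd{324422422},\ \cd{323232442}
\end{array}
\]
\end{lemma}

\begin{proof}
The factor $\cd{424}$ can occur only as the center of $\cd{44244}$.
Call a factor a \emph{core} if it has no $\cd3$, begins and ends with $\cd4$, and is preceded and followed by $\cd2$.
The cores of weight at most $18$ are
\[
\cd4,\quad\cd{44},\quad\cd{444},\quad\cd{4224},\quad\cd{42244},\quad\cd{44224},\quad\cd{44244}.
\]

A cyclic word without $\cd3$ has even weight, which we may take to be at most $22$.
If it contains $\cd{22}$, it is a core followed by $\cd{22}$, and parity leaves $\cd{2244}$ and $\cd{224224}$; the latter has weight $16$.
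Otherwise it is a product of copies of $\cd{244}$ and $\cd{2444}$, and parity leaves $\cd{2444}$ and $\cd{244244}$.

A cyclic word containing $\cd3$ has the form $\cd3S_1\cd3S_2\cdots\cd3S_r$.
Each $S_i$ is either $\cd2$, or a core with $\cd2$ or $\cd{22}$ attached on each side.
The choices of weight at most $22$ are as follows.
\[
\begin{array}{c|l|l}
\|S_i\|&\text{odd number of entries}&\text{even number of entries}\\\hline
2&\cd2&\\
8&\cd{242}&\\
10&&\cd{2242},\ \cd{2422}\\
12&\cd{22422}&\cd{2442}\\
14&\cd{22442},\ \cd{24422}&\\
16&\cd{24442}&\cd{224422},\ \cd{242242}\\
18&\cd{2242242},\ \cd{2422422}&\cd{224442},\ \cd{244422}\\
20&\cd{2244422},\ \cd{2422442},\ \cd{2442242}&\cd{22422422}\\
22&\cd{2442442}&\cd{22422442},\ \cd{24224422},\ \cd{22442242},\ \cd{24422422}
\end{array}
\]
An even number of the $S_i$ must come from the middle column.
For $r=1$ we read off the right column.
For $r=2$ and total weight at most $22$, the possible weights of the $S_i$ are $(2,2)$, $(2,8)$, $(2,12)$, $(2,14)$, and $(8,8)$.
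For $r=3$ and total weight at most $25$, they are $(2,2,10)$ and $(2,2,12)$.
For $r\ge4$ only $\cd{32323232}$ has weight at most $25$.
This gives the list.
\end{proof}

\begin{proposition}\label{p:low}
Suppose that $\alpha\le5/2$ and $z\ne\varepsilon$. Then
\[
k\notin\{3,5,6,7,9,10,11,12,13,14,15,17,18\}.
\]
If $\alpha<5/2$, then also $k\notin\{20,22,23,25\}$.
\end{proposition}

\begin{proof}
Suppose that $k$ is one of the excluded values.
The pair $(7,3)$ in Lemma~\ref{l:joint} gives $|z|<k/2$.
If $k\ge20$, we claim that $|z|\le6$.
Indeed, here $7/3<\alpha<5/2$, so either $\alpha=12/5$ or the denominator of $\alpha$ is at least $7$.
In the first case the pair $(7,3)$ gives $|z|<k/5\le5$, and in the second case $|x|,|y|\le3$.

\medskip\noindent\emph{Case 1}: $z$ is alternating.
If $|z|\ge3$, some $g_azg_b$ contains an alternating word of length $5$, which is forbidden.
So $|z|=2$, and we may assume $z=01$. Note that $|g_a|=k-2\ge3$.
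For a letter $c$, let $L_c$ be the one of $g_0,g_1$ that ends with $c$, and let $R_c$ be the one that begins with $c$.

The word $L_1zR_0$ contains $1010$, so $L_1$ ends with $11$ and $R_0$ begins with $00$.
Then $L_1zR_1$ contains $11011$.
The next segment has length $2$, so $R_1$ begins with $100$.
In the same way, $L_0zR_0$ shows that $L_0$ ends with $110$.
Now $L_0zR_1$ contains $11001100$, so the code of $W$ contains $\cd{222}$, a contradiction.

\medskip\noindent\emph{Case 2}: $z$ has a code $eMe'$, where $e,e'$ are single entries and $M$ may be empty.
Write $z=z'z''$, where $z'$ is the first segment of $z$.
Let $H_a$ be the code of $z''g_az'$, which has weight $k$.
The code of $W$ is a product of $H_0$ and $H_1$ in which all four products $H_aH_b$ occur.
The code $H_a$ ends with an entry $e_a$ and begins with $Me'_a$, where
\[
e_0\ne e_1,\qquad e'_0\ne e'_1,\qquad\min(e_0,e_1)=e,\qquad\min(e'_0,e'_1)=e'.
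\]
Thus all four words $e_aMe'_b$ occur in the code of $W$.

We have $|z|\ge4$, so $k\ge9$ and $H_a$ has at least three entries.
Hence $H_aH_a$ contains all cyclic factors of $H_a$ with at most four entries.
The word $z''g_az'$ begins and ends with the same letter, so $H_a$ has an even number of even entries.
Therefore $H_0$ and $H_1$, read cyclically, are admissible, and they appear in Lemma~\ref{l:cycles}.

\smallskip\noindent\emph{Case 2a}: $M\ne\varepsilon$.
Some $e_a$ is not $\cd2$, so $M\ne\cd3$.
If $M=\cd2$, then $e$ and $e'$ are not both $\cd2$.
So $|z|\ge7$, with equality only if $M=\cd2$ and one of $e,e'$ is $\cd2$.
Our bounds on $|z|$ leave $k\in\{15,17,18\}$, and Lemma~\ref{l:cycles} forces $k=15$.
Then $|z|=7$, so one of $H_0,H_1$ contains $\cd{22}$ cyclically.
But $\cd{32442}$ does not.

\smallskip\noindent\emph{Case 2b}: $M=\varepsilon$.
All words $e_ae'_b$ occur, so none of these entries is $\cd3$.
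Hence $\{e_0,e_1\}=\{e'_0,e'_1\}=\{\cd2,\cd4\}$.
For $i\in\{2,4\}$, let $P_i$ be the one of $H_0,H_1$ that begins with $i$, and let $T_i$ be the one that ends with $i$.
Write $T_2=\cdots c\,\cd2$ and $P_2=\cd2\,c'\cdots$.
The product $T_2P_2$ contains $c\,\cd{22}\,c'$, so $c,c'\in\{\cd3,\cd4\}$ and they are not both $\cd3$.
After a reversal we may assume $c'=\cd4$.

Then $T_4P_2$ contains $\cd{424}$, so $T_4$ ends with $\cd{44}$.
Next, $T_4P_4$ contains $\cd{444}$, so $P_4$ begins with $\cd{42}$.
Finally, $T_2P_4$ contains $c\,\cd{242}$, so $c=\cd3$.
There are now two possibilities, in which we read the codes cyclically.
\begin{itemize}
\item $T_4=P_4$ and $T_2=P_2$. Then $T_4$ contains $\cd{444}$ and $T_2$ contains $\cd3$.
\item $T_4=P_2$ and $T_2=P_4$. Then $T_4$ contains $\cd{424}$ and $T_2$ contains $\cd{324}$.
\end{itemize}
In Lemma~\ref{l:cycles}, the factor $\cd{444}$ occurs only at weight $14$, and $\cd{424}$ only at weights $14$ and $20$.
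No word of weight $14$ contains $\cd3$, and no word of weight $20$ contains $\cd{324}$.
So both possibilities fail.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Existence.}
Powers of $2$ are covered by Theorem~\ref{t:mu}.
For $k\in\{3,6\}$ use Theorems~\ref{t:cr} and~\ref{t:ssz}(a).
Propositions~\ref{p:long} and~\ref{p:comp}, with Lemma~\ref{l:rigid}, give complementary morphisms for all $\alpha\ge\tau_c(k)$ and all other $k$ except $10$, $14$, $18$, and $22$.
For these four lengths take $h\circ\mu$, where $h$ is the morphism of length $k/2$ in Table~\ref{tab:comp}.

It remains to treat $\tau(k)\le\alpha<\tau_c(k)$ for $k\in\{10,12,20,22,25\}$.
We apply Lemma~\ref{l:rigid} to the morphisms of Proposition~\ref{p:spor}.
The one of length $12$ has empty joint, so it is $\alpha$-free for all $\alpha\ge(5/2)^+$.
The one of length $10$ has $3|z|<k$, so it is $(8/3)$-free.
Those of lengths $20$, $22$, $25$ have $2|z|<k$, so they are $(5/2)$-free.

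\medskip\noindent\emph{Non-existence.}
Let $h$ be $k$-uniform and $\alpha$-free, with $k\ge2$.
The word $h(01)$ has length at least $4$ and so contains a square.
Hence $\alpha\ge2^+$.
If $k$ is not a power of $2$, then $\alpha\ge(7/3)^+$ by Theorem~\ref{t:ram}.
For the remaining rows of the table, the bound $\alpha\ge\tau(k)$ follows from Proposition~\ref{p:empty} when $z=\varepsilon$, and from Propositions~\ref{p:high} and~\ref{p:low} when $z\ne\varepsilon$.
A complementary morphism has $z=\varepsilon$, and then Proposition~\ref{p:empty} gives $\alpha\ge\tau_c(k)$.
\qed

\section{Discussion}\label{s:disc}

1. Theorem~\ref{t:main} locates every phase transition.
As $\alpha$ increases, the set of lengths of uniform $\alpha$-free binary morphisms grows exactly at
\[
2^+,\quad(7/3)^+,\quad(17/7)^+,\quad5/2,\quad(5/2)^+,\quad8/3,\quad(8/3)^+,\quad3.
\]
For complementary morphisms the list is
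\[
2^+,\quad(7/3)^+,\quad(17/7)^+,\quad(5/2)^+,\quad(18/7)^+,\quad(8/3)^+,\quad3^+.
\]
At $(7/3)^+$ the set jumps from the powers of $2$ to all but seventeen positive integers.

\medskip\noindent
2. The set of lengths is monotone in $\alpha$, but the set of morphisms is not.
Our morphism of length $10$ is $(8/3)$-free, and by Lemma~\ref{l:joint} it is not $(8/3)^+$-free.
It would be interesting to know whether a uniform binary morphism with empty joint that is $\alpha$-free for some $\alpha\ge(7/3)^+$ must be $\beta$-free for all $\beta\ge\alpha$.
By Lemma~\ref{l:rigid}, this holds for $\alpha$-rigid morphisms.

\end{document}
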